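\documentclass[aps,11pt,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}

\def\R{\mathbb{R}}
\def\d{\partial}

\begin{document}

\title{Pointwise decay of defocusing radial waves\\ by integration along light rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bieli--Szpak decay estimate for large radial solutions of the defocusing wave equation with power $3\le p<5$ in three space dimensions. One multiplier, the same for every $p$, yields a first pointwise bound. An integration of the equation along incoming light rays then produces the sharp rate. No conformal transformation, Duhamel formula or spacetime H\"older inequality is needed. A few more lines cover the critical power $p=5$.
\end{abstract}

\maketitle

\section{Introduction}

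This note concerns the long-time behavior of large solutions of
\begin{equation}\label{eq:wave}
 \d_t^2\phi-\Delta\phi=-|\phi|^{p-1}\phi
\end{equation}
in three space dimensions. Global existence goes back to J\"orgens \cite{Joergens} for $p<5$ and to Grillakis \cite{Grillakis} for $p=5$. For $3\le p<5$, Strauss \cite{Strauss} obtained decay like $t^{-1+\epsilon}$. Bieli and Szpak \cite{BS09} proved that radial solutions with compactly supported data of any size decay at the sharp rate known from small data \cite{SBCR}.

Their proof compactifies the light cone by a conformal map that depends on $p$. It then transfers the data to a new initial surface and bounds the flux of a pseudo-energy. Finally it shows that the transformed solution is bounded, using the Duhamel formula and a H\"older argument due to Pecher \cite{Pecher}. In the sequel \cite{BS10} they removed the symmetry assumption. There the standard conformal inversion and Pecher's argument give a weaker rate, which a second Duhamel estimate improves. Yang \cite{Yang} proved decay for noncompact data and smaller powers by weighted flux estimates, again with a conformal compactification inside the cone. Here we prove the radial theorem directly in the original variables.

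\subsection*{The main result and the method}

Let $3\le p<5$, and let $\phi(t,r)$ be a radial $C^2$ solution of \eqref{eq:wave} for $t\ge1$ whose data
\[
 \phi(1,\cdot)=\phi_0,\qquad \d_t\phi(1,\cdot)=\phi_1
\]
are supported in $r\le1$. We show that
\begin{equation}\label{eq:main}
 |\phi(t,r)|\le\frac{C}{(1+t+r)(1+t-r)^{p-2}}\qquad\text{for } t\ge1,\quad 0\le r\le t .
\end{equation}
Throughout, $C$ denotes constants that depend only on $p$, $\|\phi_0\|_{C^1}$ and $\|\phi_1\|_{C^0}$. This contains the main result of \cite{BS09} (Corollary~1 there), in which the support lies in $r<1-2^{-1/(p-2)}\le 1/2$.

The proof works with the quantities
\begin{equation}\label{eq:vars}
 u:=1+t+r,\qquad v:=1+t-r,\qquad x:=\frac1v-\frac1u=\frac{2r}{uv},\qquad w:=r\phi .
\end{equation}
The aim is the bound $|w_u|\le Cu^{1-p}$, which integrates to \eqref{eq:main}. The multiplier $u^2w_u$ gives $|w|\le C\sqrt x$. We insert this into the equation along an incoming ray, with $x$ as the variable of integration. The factor $r^{1-p}$ in the equation for $w$ then supplies the required power $u^{1-p}$, and only the integral of a power of $x$ over $[0,1]$ remains.

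The tools are classical. The field $u^2\d_u$ is one half of Morawetz's conformal field $u^2\d_u+v^2\d_v$ \cite{Morawetz}, and $x/2$ is the radius after conformal inversion. Weighted outgoing derivatives of $r\phi$ are the multipliers of Dafermos and Rodnianski \cite{DR}. For radial solutions of \eqref{eq:wave}, Shen \cite{Shen18,Shen19} combined integration along characteristics with the flux of the inward energy, weighted by sublinear functions of $t+r$, to prove scattering. The idea of closing with a sublinear inequality for a supremum is Pecher's, and \cite{BS10} notes that the kinetic part of the flux through backward cones can be used in his argument. Our contribution is the observation that the flux through \emph{outgoing} rays and the factor $r^{1-p}$ already give the sharp rate, in a single step.

\section{Integration along light rays}

By finite speed of propagation, a $C^2$ solution of \eqref{eq:wave} whose data vanish in a ball vanishes in the domain of dependence of that ball \cite[Ch.~I]{Sogge}. This is the only result we quote. It gives $\phi=0$ for $r\ge t$, so we work in the region
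\[
 D:=\{t\ge1,\ 0\le r\le t\},\qquad\text{where}\quad 1\le v\le u,\quad 2r\le u,\quad 0\le x\le1 .
\]
Since $2\d_u=\d_t+\d_r$ and $2\d_v=\d_t-\d_r$, equation \eqref{eq:wave} reads
\begin{equation}\label{eq:null}
 4w_{uv}=-r^{1-p}|w|^{p-1}w .
\end{equation}
The boundary of $D$ has three parts. On the axis $r=0$ we have $w=0$. On the cone $v=1$ we have $w=w_u=0$. On the initial segment $I:=\{1\}\times[0,1]$, where $v\le u\le3$, we have $|w|\le Cx$ and $|w_u|\le C$.

For a point of $D$, let $\Gamma_+$ and $\Gamma_-$ be the parts in $D$ of the outgoing ray ($v$ constant) and of the incoming ray ($u$ constant) that end at this point. The ray $\Gamma_+$ starts on the axis or on $I$, and $\Gamma_-$ starts on the cone or on $I$. Along $\Gamma_+$ the function $x$ increases at the rate $u^{-2}$, so
\begin{equation}\label{eq:x}
 \int_{\Gamma_+}u^{-2}\,du\le x .
\end{equation}
Integrating $w_u$ along $\Gamma_+$ and \eqref{eq:null} along $\Gamma_-$, we obtain
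\begin{align}
 |w|&\le Cv^{3-p}x+\int_{\Gamma_+}|w_u|\,du, \label{eq:out}\\
 |w_u|&\le Cu^{1-p}+\frac14\int_{\Gamma_-}r^{1-p}|w|^p\,dv. \label{eq:in}
\end{align}
In each line the first term bounds the value at the starting point. That value is zero unless the ray starts on $I$, where $u$ and $v$ lie between $1$ and $3$.

\section{The outgoing flux}

The sign of the nonlinearity gives the following a priori bound.

\begin{Prop}\label{flux}
At every point of $D$,
\[
 \int_{\Gamma_+}u^2w_u^2\,du\le C\qquad\text{and}\qquad |w|\le C\sqrt x .
\]
\end{Prop}

\begin{proof}
The function
\[
 Q:=\frac{u^2r^{1-p}|w|^{p+1}}{p+1}=\frac{u^2r^2|\phi|^{p+1}}{p+1}\ge0
\]
is $C^1$ on $D$ and vanishes on the axis and on the cone. Multiplying \eqref{eq:null} by $u^2w_u$ gives
\[
 \d_uQ+\d_v\bigl(2u^2w_u^2\bigr)=\Bigl(\frac2u-\frac{p-1}{2r}\Bigr)Q\le0,
\]
because $p\ge3$ and $2r\le u$. Apply the divergence theorem in the $(u,v)$-plane to the part of $D$ lying to the past of $\Gamma_+\cup\Gamma_-$. The outward flux of $(Q,\,2u^2w_u^2)$ is nonnegative on $\Gamma_-$, since $Q\ge0$. It is nonnegative on the axis, where $Q=0$ and the outward normal points along $(-1,1)$. It is zero on the cone. Therefore
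\[
 2\int_{\Gamma_+}u^2w_u^2\,du\le\int_I\bigl(Q+2u^2w_u^2\bigr)\,dr\le C .
\]
By \eqref{eq:out}, the Cauchy--Schwarz inequality and \eqref{eq:x}, it follows that $|w|\le Cx+C\sqrt x\le C\sqrt x$.
\end{proof}

\section{Boundedness and decay}

We now insert this bound into \eqref{eq:in}.

\begin{Theorem}\label{bound}
The function $u^{p-1}w_u$ is bounded on $D$ by a constant $C$.
\end{Theorem}

\begin{proof}
Fix $T>1$. The set $D_T:=D\cap\{t\le T\}$ is compact and contains the rays $\Gamma_\pm$ of each of its points. Put
\[
 M:=1+\max_{D_T}u^2|w_u| .
\]
Then \eqref{eq:x} and \eqref{eq:out} give $|w|\le CMx$ on $D_T$. Together with Proposition~\ref{flux},
\[
 |w|\le C\min\{Mx,\sqrt x\}\qquad\text{on } D_T .
\]
Along $\Gamma_-$ the variable $x\in[0,1]$ is monotone, with $|dv|=v^2|dx|$. Since $r=uvx/2$ and $v^{3-p}\le1$,
\[
 r^{1-p}\,|dv|=2^{p-1}u^{1-p}v^{3-p}x^{1-p}\,|dx|\le Cu^{1-p}x^{1-p}\,|dx| .
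\]
As $u$ is constant on $\Gamma_-$, inequality \eqref{eq:in} yields
\begin{equation}\label{eq:key}
 u^{p-1}|w_u|\le C+C\int_0^1x^{1-p}\min\{Mx,\sqrt x\}^p\,dx\qquad\text{on } D_T .
\end{equation}
We have $\min\{Mx,\sqrt x\}^p\le(Mx)^{(p-3)/2}(\sqrt x)^{(p+3)/2}$, so the integrand is at most $M^{(p-3)/2}x^{-(p-1)/4}$. This is integrable because $p<5$. Hence
\begin{equation}\label{eq:close}
 u^2|w_u|\le u^{p-1}|w_u|\le CM^{(p-3)/2}\qquad\text{on } D_T ,
\end{equation}
and so $M\le CM^{(p-3)/2}$. The exponent is less than $1$, which forces $M\le C$ independently of $T$. The second inequality in \eqref{eq:close} now gives the claim.
\end{proof}

One more integration gives the decay of $\phi$.

\begin{Cor}\label{decay}
Let $3\le p<5$, and let $\phi$ be a radial $C^2$ solution of \eqref{eq:wave} for $t\ge1$ whose data at $t=1$ are supported in $r\le1$. Then \eqref{eq:main} holds, with a constant depending only on $p$, $\|\phi_0\|_{C^1}$ and $\|\phi_1\|_{C^0}$.
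\end{Cor}

\begin{proof}
Theorem~\ref{bound} and $u\ge v$ give $|w_u|\le Cv^{3-p}u^{-2}$. By \eqref{eq:out} and \eqref{eq:x},
\[
 r|\phi|=|w|\le Cv^{3-p}x=\frac{2Cr}{uv^{p-2}} .
\]
This is \eqref{eq:main} for $r>0$, and the case $r=0$ follows by continuity.
\end{proof}

\section{Discussion}

For $3\le p<4$ the quantity $M$ is not needed at all. The bound $|w|\le C\sqrt x$ alone makes the integrand in \eqref{eq:key} at most $x^{1-p/2}$, which is integrable.

The estimate \eqref{eq:main} also holds for global radial $C^2$ solutions at $p=5$, a case not covered in \cite{BS09,BS10}. Decay at this power is known by other methods \cite{Grillakis,Looi}, but here it takes only a few lines. Nothing up to and including \eqref{eq:key} used $p<5$. For $p=5$ the integral in \eqref{eq:key} is at most
\[
 M^5\int_0^{M^{-2}}x\,dx+\int_{M^{-2}}^\infty x^{-3/2}\,dx=\frac52M .
\]
Thus $u^4|w_u|\le C_0M$ on $D_T$, with $C_0$ independent of $T$. Where $u^2\ge2C_0$, this gives $u^2|w_u|\le M/2$. The set $D\cap\{u^2\le 2C_0\}$ is compact, so $u^2|w_u|$ has a finite bound $B$ on it. Hence $M\le1+B+M/2$, and $u^4|w_u|\le2C_0(1+B)$ on $D$. The proof of Corollary~\ref{decay} then applies unchanged, with a constant that also depends on $B$.

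The size of the support plays no role. For data supported in $r\le R$ with $R>1$, take $u=R+t+r$, $v=R+t-r$, $D=\{t\ge1,\ r\ge0,\ v\ge1\}$ and $I=\{1\}\times[0,R]$. The same proof applies, with constants depending on $R$. Spherical symmetry, on the other hand, is essential for \eqref{eq:null}, and the argument does not reprove the nonradial theorem of \cite{BS10}.

\begin{thebibliography}{SBCR09}

\bibitem[BS09]{BS09}
R.~Bieli and N.~Szpak, Global pointwise decay estimates for defocusing radial nonlinear wave equations, arXiv:0903.0799.

\bibitem[BS10]{BS10}
R.~Bieli and N.~Szpak, Large data pointwise decay for defocusing semilinear wave equations, arXiv:1002.3623.

\bibitem[DR09]{DR}
M.~Dafermos and I.~Rodnianski, A new physical-space approach to decay for the wave equation with applications to black hole spacetimes, arXiv:0910.4957.

\bibitem[Gri90]{Grillakis}
M.~G.~Grillakis, Regularity and asymptotic behavior of the wave equation with a critical nonlinearity, \emph{Ann. of Math.} 132 (1990), 485--509.

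\bibitem[J\"or61]{Joergens}
K.~J\"orgens, Das Anfangswertproblem im Grossen f\"ur eine Klasse nichtlinearer Wellengleichungen, \emph{Math. Z.} 77 (1961), 295--308.

\bibitem[Loo22]{Looi}
S.-Z.~Looi, Pointwise decay for the energy-critical nonlinear wave equation, arXiv:2205.13197.

\bibitem[Mor62]{Morawetz}
C.~S.~Morawetz, The limiting amplitude principle, \emph{Comm. Pure Appl. Math.} 15 (1962), 349--361.

\bibitem[Pec74]{Pecher}
H.~Pecher, Das Verhalten globaler L\"osungen nichtlinearer Wellengleichungen f\"ur gro{\ss}e Zeiten, \emph{Math. Z.} 136 (1974), 67--92.

\bibitem[SBCR09]{SBCR}
N.~Szpak, P.~Bizo\'n, T.~Chmaj and A.~Rostworowski, Linear and nonlinear tails II, \emph{J. Hyperbolic Differ. Equ.} 6 (2009), arXiv:0712.0493.

\bibitem[She18]{Shen18}
R.~Shen, Energy distribution of radial solutions to energy subcritical wave equation with an application on scattering theory, arXiv:1808.08656.

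\bibitem[She19]{Shen19}
R.~Shen, Scattering of solutions to NLW by inward energy decay, arXiv:1909.01881.

\bibitem[Sog08]{Sogge}
C.~D.~Sogge, \emph{Lectures on Non-Linear Wave Equations}, 2nd ed., International Press, 2008.

\bibitem[Str68]{Strauss}
W.~Strauss, Decay and asymptotics for $\Box u=F(u)$, \emph{J. Funct. Anal.} 2 (1968), 409--457.

\bibitem[Yan19]{Yang}
S.~Yang, Pointwise decay for semilinear wave equations in $\R^{1+3}$, arXiv:1908.00607.

\end{thebibliography}

\end{document}
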